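# Classification of Darboux Covariant Equations of von Neumann Type and of their Symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evolution equations for the noncommuting coefficients of a polynomial operator pencil are studied, with no Lax representation assumed. A necessary and sufficient condition for their Darboux covariance is found. An analytic equation that admits the rank one binary transformation for a single pair of poles is proved to be the sum of a Lax term, a gauge term and a point term from an explicit finite dimensional space. It then admits all polynomial Darboux operators. Every symmetry of a nontrivial Lax flow is shown to have the same form. The applications include the full list of symmetries of the non-abelian Euler top, the absence of higher symmetries for the Nahm equations, and a description of rational covariant equations.

## 1. Introduction

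This paper deals with systems

$$\dot H(\lambda)=K(\lambda),\qquad H(\lambda)=\sum_{k=0}^N\lambda^kH_k,\qquad K(\lambda)=\sum_{k=0}^N\lambda^kK_k(H_0,\dots,H_N),\tag{1}$$

where $N\ge1$ and the $H_k$ are noncommuting operators. We ask which of them admit Darboux transformations of the spectral problem $z\psi=\psi H(\lambda)$. For $N=1$ the class (1) contains the nonlinear von Neumann equations.

Cieśliński, Czachor and Ustinov [1], extending [2], gave a sufficient condition. Up to a factor $i$, it is $K=[A,H]$ with

$$A(\lambda)=[\lambda^Lf(H(\lambda)/\lambda^N,\lambda)]_\infty+[\lambda^{-M}g(H(\lambda),\lambda)]_0.\tag{2}$$

Here $[\dots]_\infty$ is the polynomial part at infinity and $[\dots]_a$ is the principal part at $\lambda=a$. Their Darboux operators must be regular and invertible at $0$ and $\infty$. Leble [3] wrote covariance of one-field Lax pairs as a functional equation and exhibited solutions of it. Further invariant constraints were given in [4]. The Lax flows themselves are classical [5, 6]. For $N=1$, Kontsevich [7] described the derivations of the free algebra that preserve the conjugacy class of every member of the pencil. To our knowledge, the Darboux covariant equations have not been classified for any $N$.

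A related problem is to find all symmetries. Mikhailov and Sokolov [8] constructed a two-index hierarchy for the non-abelian Euler top. Sokolov [9] reported that the Nahm equations lack non-abelian polynomial symmetries, on the basis of a check up to order six.

We solve both problems for equations given by convergent noncommutative power series. Sec. 2 introduces the terms from which covariant equations are built. In Sec. 3 their covariance is proved with no restriction on the singular points of the Darboux operator. The main result, that no other covariant equations exist, is in Sec. 4. Symmetries are treated in Sec. 5. The next three sections are about one-, two- and multi-field equations, and the Appendix contains a non-resonance lemma.

## 2. Lax, gauge and point terms

Let $\mathcal A$ be the free associative $\mathbb C$-algebra on $H_0,\dots,H_N$, and $\mathcal A_d$ the span of the words of length $d$. The *weight* of $H_{i_1}\cdots H_{i_d}$ is $i_1+\dots+i_d$. We write $\langle T,w\rangle$ for the coefficient of a word $w$ in a series $T$, and $\mathcal P_j$ for the scalar polynomials of degree at most $j$.

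A series is *analytic* if $|\langle T,w\rangle|\le C^{d+1}$ for words of length $d$. It then converges near zero in every unital Banach algebra. Eq. (1) is analytic if all $K_k$ are. Right hand sides expanded about another scalar point, such as those containing $H_0^{-1}$, are also covered. One subtracts a scalar polynomial from $H(\lambda)$, which commutes with Darboux transformations.

Eq. (1) defines a derivation $\partial_K$ by $\partial_KH_k=K_k$. A *symmetry* is an equation $\dot H=S$ with $[\partial_K,\partial_S]=0$. Let $\mathrm{tr}$ be the projection onto $\mathcal A/[\mathcal A,\mathcal A]$, which has the cyclic words as a basis. On matrices it is evaluated as the usual trace. An *integral* is a formal sum $J$ of traces with $\partial_KJ=0$. We call $J$ *spectral* if, for every $e$, its part of length $e$ is a linear combination of the coefficients of $\mathrm{tr}\,H(\lambda)^e$.

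**Lax terms.** Let $\sigma$ be a compactly supported complex measure on $\mathbb C^2$. For pencils such that $R=(z-H(\zeta))^{-1}$ exists on the support of $\sigma$, consider

$$\dot\psi=-\psi A(\lambda),\qquad z_\lambda\psi=\psi H(\lambda),\qquad A(\lambda)=\int\frac{R}{\lambda-\zeta}\,d\sigma(\zeta,z).\tag{3}$$

Put $\nabla T=(T(\lambda)-T(\zeta))/(\lambda-\zeta)$. The compatibility condition is $\dot H=K^\sigma$, where

$$K^\sigma=[A,H]=\int[R,\nabla H]\,d\sigma.\tag{4}$$

By Cauchy's formula, this includes (2) for holomorphic $f$ and $g$, with $\zeta$ running over a large and a small circle.

The homogeneous Lax terms $X_{d,m}$ are defined by

$$\frac{[H(\zeta)^d,H(\lambda)]}{\lambda-\zeta}=\sum_{m=1}^{dN}\zeta^{m-1}X_{d,m}(\lambda).\tag{5}$$

They have degree less than $N$ in $\lambda$, and

$$X_{d,m}=\big[[\lambda^{-m}H^d]_0,H\big]=-\big[[\lambda^{-m}H^d]_\infty,H\big],\qquad X_{d,dN}=-[H_N^d,H].\tag{6}$$

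As is well known, these flows commute. Indeed, let $\partial_1,\partial_2$ correspond to $A_1=H(\zeta)^d/(\lambda-\zeta)$ and $A_2=H(\eta)^e/(\lambda-\eta)$. Then

$$\partial_1A_2-\partial_2A_1=\frac{[H(\zeta)^d,H(\eta)^e]}{\eta-\zeta}\Big(\frac1{\lambda-\eta}-\frac1{\lambda-\zeta}\Big)=[A_1,A_2],$$

and the Jacobi identity gives $[\partial_1,\partial_2]=0$.

**Gauge terms** are the commutators $[U,H(\lambda)]$, where $U$ is an analytic series independent of $\lambda$.

**Point terms** are

$$Y=p\,\mathbf 1+aH+qH'-\tfrac N2q'H+(b_0H_0+b_1H_1)H.\tag{7}$$

Here the prime is $d/d\lambda$, $p\in\mathcal P_N$, $q\in\mathcal P_2$, and $a,b_0,b_1$ are numbers, with $b_0=b_1=0$ if $N\ge2$. They generate shifts and scalings of $z$ and Möbius transformations of $\lambda$. For $N=1$ they generate all projective transformations of the $(\lambda,z)$ plane. A point term is determined by its values on scalar pencils, where Lax and gauge terms vanish.

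## 3. Darboux covariance

Consider the equation

$$\dot H=K^\sigma+[U,H]+Y.\tag{8}$$

After clearing denominators, a Darboux transformation $\tilde H=D^{-1}HD$ becomes a relation $HD=D\tilde H$ with $D(\lambda)$ polynomial. A tilde will mark quantities evaluated at $\tilde H$.

**Theorem 1.** *Let $H,\tilde H$ solve (8) in a unital Banach algebra on an interval containing $t=0$. Let $D_0(\lambda)$ be any polynomial of degree at most $r$ with $HD_0=D_0\tilde H$ at $t=0$. Then $D_0$ extends to a differentiable family $D(\lambda,t)$ of degree at most $r$ such that $HD=D\tilde H$ on the whole interval.*

*If $Y=0$, then*

$$\dot D=(A+U)D-D(\tilde A+\tilde U).\tag{9}$$

*In that case, if $\pi(\lambda)D_0^{-1}$ is a polynomial for a scalar polynomial $\pi\ne0$, then so is $\pi(\lambda)D^{-1}$ for all $t$.*

*Proof:* Put $\beta=b_1-b_0\lambda$ and define $D$ by the linear equation

$$\dot D=\int(R\,\nabla D-\nabla D\,\tilde R)\,d\sigma+UD-D\tilde U+qD'-\tfrac r2q'D+(\beta D'+rb_0D)\tilde H.\tag{10}$$

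Its right hand side preserves the polynomials of degree at most $r$, so $D$ exists on the whole interval. Let $E=HD-D\tilde H$. We compute the contributions of the terms of (8) and (10) to $\dot E$ separately.

Denote by $\delta$ the contribution of the integrands, and put

$$W=RD(\zeta)-D(\zeta)\tilde R=RE(\zeta)\tilde R.$$

Then $(\lambda-\zeta)\delta H=[R,H]$ and $(\lambda-\zeta)\delta D=RD-D\tilde R-W$. Therefore

$$(\lambda-\zeta)\,\delta E=RE-E\tilde R-HW+W\tilde H.$$

The right hand side vanishes at $\lambda=\zeta$, so $\delta E$ is obtained by applying $\nabla$ to it. The other terms are computed directly, using $b_0H_0+b_1H_1=b_0H+\beta H'$ for $N=1$. The result is

$$\begin{aligned}\dot E={}&\int\big(R\,\nabla E-\nabla E\,\tilde R-\nabla H\,W+W\,\nabla\tilde H\big)\,d\sigma+UE-E\tilde U+aE\\&+qE'-\tfrac{N+r}2q'E+(b_0H_0+b_1H_1)E+\big(\beta E'+(r+1)b_0E\big)\tilde H.\end{aligned}\tag{11}$$

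This equation is linear and homogeneous in $E$, and $E=0$ at $t=0$. Hence $E\equiv0$. Then $W=0$, and for $Y=0$ Eq. (10) becomes (9).

Finally, $\hat D_0=\pi D_0^{-1}$ intertwines the pencils in the opposite order, so it extends to a family $\hat D$. By (9), for large $|\lambda|$ the product $D\hat D$ solves $\dot Q=[A+U,Q]$ with scalar initial value $\pi$. Thus $D\hat D=\pi\mathbf 1$, and likewise $\hat DD=\pi\mathbf 1$. ∎

Eq. (9) says that $\psi D$ solves the Lax pair built from $\tilde H$ by the same rule. The operator $D$ may now degenerate at $0$, at $\infty$, or at any singularity of $A$.

For holomorphic $f,g$, the theorem of [1] follows in this setting. Let $D$ be a Darboux operator of [1], with transformed Lax operator $A[1]$. Let $D_*$ be the rational family obtained from its initial value by Theorem 1. Then $Q=D^{-1}D_*$ solves $\dot Q=A[1]Q-Q\tilde A$ with initial value $\mathbf 1$, so it has no poles outside $0$ and $\infty$. It is regular at $0$ and equals $\mathbf 1$ at $\infty$. Hence $Q=\mathbf 1$ and $A[1]=\tilde A$.

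## 4. Classification of covariant equations

Fix $\mu\ne\nu$. The binary transformation has $D=\mathbf 1+\frac{\nu-\mu}{\mu-\lambda}P$ with $P^2=P$. If $P$ has rank one, then in a basis where $P=\mathrm{diag}(1,0,\dots,0)$ it relates the $n\times n$ pencils

$$H=\begin{pmatrix}h&(\lambda-\nu)u\\(\lambda-\mu)v&Z\end{pmatrix},\qquad\tilde H=\begin{pmatrix}h&(\lambda-\mu)u\\(\lambda-\nu)v&Z\end{pmatrix}.\tag{12}$$

Here the scalar $h$ and the block $Z$ are arbitrary polynomials of degree at most $N$. The row $u$ and the column $v$ are arbitrary of degree at most $N-1$.

Condition (i) below is deliberately weak. It holds whenever the two solutions remain related by any similarity $D(\lambda,t)$.

**Theorem 2.** *For an analytic equation (1) and any fixed $\mu\neq\nu$, the following are equivalent.*

*(i) For every $n$ and every sufficiently small pair (12), the solutions with these initial values satisfy $\det(z-H(\lambda,t))=\det(z-\tilde H(\lambda,t))$ for small $t$.*

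*(ii) There are a point term $Y$, an analytic series $U$ and numbers $|c_{d,m}|\le C^d$ such that*

$$K=\sum_{d\ge1}\sum_{m=1}^{dN-1}c_{d,m}X_{d,m}+[U,H]+Y.\tag{13}$$

*(iii) Near zero in every unital Banach algebra, each polynomial relation $HD=D\tilde H$ between initial values extends differentiably along the solutions, with the same bound on the degree.*

*The data in (13) are unique, up to the constant term of $U$.*

We need three lemmas. A trace polynomial of length $e$ is uniquely written as

$$J=\sum J(i_1,\dots,i_e)\,\mathrm{tr}\,H_{i_1}\cdots H_{i_e}$$

with cyclically invariant coefficients. Identifying the index $i$ with $\lambda^i$, we regard these coefficients as a multilinear form on $\mathcal P_N$.

**Lemma 1.** *Let $e\ge2$. If*

$$J(i+1,i_2,\dots,i_{e-1},j)=J(i,i_2,\dots,i_{e-1},j+1)\qquad(0\le i,j<N),\tag{14}$$

*then $J$ is spectral. Eq. (14) holds if $J(H)=J(\tilde H)$ for all pairs (12).*

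*Proof:* By (14) and cyclicity, a unit can be moved between any two neighbouring indices. Moving units to the left as far as possible leads to $(N,\dots,N,i,0,\dots,0)$. So the coefficients depend only on the weight, which means that $J$ is spectral.

Let $\mathsf E_{st}$ be the $e\times e$ matrix units, with indices modulo $e$. On the pencil

$$H(\lambda)=\sum_{s=1}^ev_s(\lambda)\,\mathsf E_{s,s+1}\tag{15}$$

we have $J(H)=eJ(v_1,\dots,v_e)$. For $v_1=(\lambda-\nu)u$ and $v_e=(\lambda-\mu)v$ this pencil has the form (12), and

$$J(H)-J(\tilde H)=e(\mu-\nu)\big(J(u,v_2,\dots,v_{e-1},\lambda v)-J(\lambda u,v_2,\dots,v_{e-1},v)\big).$$

Taking monomials gives (14). ∎

Traces of length $e\le1$ are always spectral. The pencil (15) also shows that a trace polynomial vanishing on all matrices is zero.

**Lemma 2.** *Let $T\in\mathcal A_d$ with $d\ge1$. Let $x$ be one member of a basis of $\mathcal A_1$, and form words in this basis.*

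*(a) If $\mathrm{tr}\,x^dT=0$, then $T\in[\mathcal A_{d-1},x]$.*

*(b) Each coefficient of $T$, except that of $x^d$, is a sum of at most $d$ coefficients of $[T,x]$. In particular, $[T,x]=0$ implies $T\in\mathbb Cx^d$.*

*Proof:* (a) Modulo $[\mathcal A_{d-1},x]$ we have $T\equiv\sum t_wx^{d-|w|}w$, where $w$ is empty or neither begins nor ends with $x$. For nonempty $w$, the cyclic word $x^{2d-|w|}w$ has exactly one maximal run of at least $d$ letters $x$. So these cyclic words are distinct, and all $t_w$ vanish.

(b) If $w$ is nonempty and does not begin with $x$, a telescoping sum gives

$$\langle T,x^kw\rangle=\sum_{j=0}^k\langle[T,x],x^{k-j}wx^{j+1}\rangle.\qquad∎$$

**Lemma 3.** *Let all $K_k$ lie in $\mathcal A_d$, and let $\partial_K$ map spectral traces to spectral traces. Then $K$ is the sum of a point term, a gauge term and a combination of the $X_{d-1,m}$.*

*Proof:* For $d=0$, $K$ is a point term. Let $d\ge1$.

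*Step 1.* Fix $\zeta$, write $H(\lambda)=\sum y_j(\lambda-\zeta)^j$ and put $x=y_0$. The $y_j$ are free generators, and in this step weights refer to them. Applying the hypothesis to $\mathrm{tr}\,x^{d+1}$ gives

$$\mathrm{tr}\,x^dK(\zeta)=\sum_m\gamma_mI_m,$$

where $I_m$ is the trace of the sum of all words of length $2d$ and weight $m$. Every cyclic word on the left has weight at most $dN$ and contains $d$ consecutive letters $x$.

For $2\le m\le dN$, choose a word $w$ of length $d+1$ and weight $m$ that neither begins nor ends with $x$. The cyclic word $x^{d-1}w$ occurs in $I_m$ and has no $d$ consecutive letters $x$. Hence $\gamma_m=0$ for all $m\ge2$. By Lemma 2(a), there are numbers $\alpha(\zeta),\beta(\zeta)$ with

$$K(\zeta)\equiv\alpha(\zeta)H(\zeta)^d+\beta(\zeta)H(\zeta)^{d-1}H'(\zeta)\pmod{[\mathcal A_{d-1},H(\zeta)]}.\tag{16}$$

*Step 2.* Evaluating (16) on a scalar pencil shows that $\alpha h^d+\beta h^{d-1}h'\in\mathcal P_N$ for every $h\in\mathcal P_N$. Taking $h=1+\varepsilon\zeta$, to first order in $\varepsilon$, shows that $\alpha$ and $\beta$ are polynomials. Taking $h=(\zeta-s)^N$ gives

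$$(\zeta-s)^{dN-1}\big((\zeta-s)\alpha+N\beta\big)\in\mathcal P_N\quad\text{for all }s.$$

So $\alpha$ and $\zeta\alpha+N\beta$ both have degree at most $1-(d-1)N$. There are three cases.

- If $d=1$, then $q=\beta$ lies in $\mathcal P_2$ and $a=\alpha+\frac N2\beta'$ is constant.
- If $d=2$ and $N=1$, then $\alpha=b_0$ and $\beta=b_1-b_0\zeta$ with constants $b_0,b_1$.
- Otherwise $\alpha=\beta=0$.

In each case the right hand side of (16) is congruent to a point term (7). After subtracting it, we may assume $K(\zeta)\in[\mathcal A_{d-1},H(\zeta)]$ for every $\zeta$. This finishes the case $d=1$.

*Step 3* (for $N=1$ this is the situation of [7]). The finite linear system $[B,H(\lambda)]=K(\lambda)$ for $B\in\mathcal A_{d-1}$ is solvable at every $\lambda$. It therefore has a rational solution $B(\lambda)$.

Suppose $B$ has a pole of order $s$ at $\zeta$. Its leading coefficient commutes with $H(\zeta)$, so it equals $cH(\zeta)^{d-1}$ by Lemma 2(b). Subtracting $c(\lambda-\zeta)^{-s}H(\lambda)^{d-1}$ lowers the order of the pole and leaves $[B,H]$ unchanged. We may thus take $B$ polynomial.

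If $\deg B=s\ge1$, its leading coefficient commutes with $H_N$, because $\deg K\le N$. It therefore equals $cH_N^{d-1}$. Subtracting $c[\lambda^{-m}H^{d-1}]_\infty$ with $m=(d-1)N-s$ lowers $\deg B$. By (6), this changes $K$ by $cX_{d-1,m}$, or by zero if $m\le0$. Repeating, we reach a constant $B=U$. ∎

*Proof of Theorem 2:* (ii)⇒(iii). On a torus $|\zeta|=1$, $|z|=\varepsilon<1/C$, put

$$d\sigma=(2\pi i)^{-2}\sum c_{d,m}\zeta^{-m}z^d\,dz\,d\zeta.$$

For $\sum\|H_k\|<\varepsilon$ we get $K^\sigma=\sum c_{d,m}X_{d,m}$, and Theorem 1 applies.

(iii)⇒(i). Take $D_0=\mathrm{diag}(\lambda-\nu,\lambda-\mu,\dots,\lambda-\mu)$. By continuity, $\det D(\lambda,t)\not\equiv0$ for small $t$.

(i)⇒(ii). Let $I$ be a homogeneous spectral trace. Differentiating $I(H(t))=I(\tilde H(t))$ at $t=0$ shows that $\partial_KI$ takes equal values on every small pair (12). By scaling, each homogeneous part of $\partial_KI$ does so on all pairs (12), and is spectral by Lemma 1. Lemma 3, applied to each homogeneous part of $K$, gives (13) as a formal series.

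It remains to prove convergence and uniqueness. The term $Y$ is determined by the restriction of $K$ to scalars. Let $T$ be the part of $K-Y$ of length $d+1$, and let $\kappa$ bound its coefficients. Temporarily allowing $m=dN$, we may assume by (6) that the part $U_d\in\mathcal A_d$ of $U$ does not contain $H_N^d$. Then

$$T_N=[U_d,H_N],\qquad T_{N-1}=[\Phi_d,H_N]+[U_d,H_{N-1}],$$

where $\Phi_d\in\mathcal A_d$ has coefficient $c_{d,m}$ at each word of weight $m-1$. By Lemma 2(b), the coefficients of $U_d$ are bounded by $d\kappa$, and then $|c_{d,m}|\le d(1+2d)\kappa$. This gives the exponential bounds. The case $\kappa=0$ gives uniqueness. ∎

If $\nu=\bar\mu$, it is enough to require (i) for Hermitian pencils. They form a real form of the linear space of pairs (12), and the identities used above are holomorphic. So the unitary transformations applied to density matrices already force (13).

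In the equations of [1] the leading coefficient is constant, that is, $K_N=[U,H_N]+Y_N=0$. Restricting to scalars gives $Y_N=0$, and then $U$ is a series in $H_N$ by Lemma 2(b). In this case (13) reads

$$K=\sum_{d\ge1}\sum_{m=1}^{dN}c_{d,m}X_{d,m}+Y,\qquad Y_N=0.\tag{17}$$

## 5. Symmetries

**Theorem 3.** *Let $K$ have the form (13), with $Y=0$ and some $c_{d,m}\ne0$. Then every formal symmetry of $K$ has the form (13) as a formal series, and every analytic symmetry is Darboux covariant.*

The proof rests on the next lemma. Its method, linearization followed by a non-resonance argument, goes back to Poincaré. The closest earlier use known to us is by Rybnikov [10], who found the common integrals of the quadratic one-field flows for a generic constant matrix.

**Lemma 4.** *Every integral of such a $K$ is spectral.*

*Proof:* Gauge terms annihilate all traces, and spectral traces are integrals. Suppose an integral has a non-spectral homogeneous part. Take the shortest one, $J$, of length $e\ge2$, and discard the shorter parts. The lowest order of the conservation law shows that $J$ is an integral of the lowest nonzero Lax part of $K$. So we may assume

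$$K=\ell\Big(\frac{[H(\zeta)^d,H(\lambda)]}{\lambda-\zeta}\Big),$$

where $\ell$ is a linear functional on polynomials in $\zeta$ that does not vanish on $\mathcal P_{dN-2}$.

Let $J'$ be the derivative of $J$ along $X_{e,1}$, which is the flow $\dot H_k=[H_0^e,H_{k+1}]$ with $H_{N+1}=0$. Since the flows commute, $J'$ is an integral of $K$. We claim that $J'=0$.

Consider the pencils $H=\mathrm{diag}(h_1,\dots,h_n)+V$, where $h_s\in\mathcal P_N$, and $V$ has zero diagonal and entries in $\mathcal P_{N-1}$. Their conjugates are dense among all matrix pencils, and $K$ is tangent to this family. The parts of $J'$ of degree $0$ and $1$ in $V$ vanish, because $X_{e,1}=0$ at $V=0$ and because $V_{ss}=0$. The part of degree $k\ge2$ is

$$\sum_{s_1,\dots,s_k}\mathcal J_k(h_{s_1},\dots,h_{s_k};V_{s_1s_2},\dots,V_{s_ks_1}).\tag{18}$$

Here $\mathcal J_k$ is a cyclically symmetric polynomial, independent of $n$ and multilinear in its last $k$ arguments. We prove $\mathcal J_k=0$ by induction on $k$.

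The field $K$ vanishes at $V=0$. To first order in $V$, the entry $v=V_{st}$ obeys

$$\dot v(\lambda)=\ell\Big(\frac{h_s(\zeta)^d-h_t(\zeta)^d}{\theta(\zeta)}\cdot\frac{\theta(\zeta)v(\lambda)-v(\zeta)\theta(\lambda)}{\lambda-\zeta}\Big),\qquad\theta=h_s-h_t.$$

For each root $\mu$ of $\theta$, the polynomial $v=\theta/(\lambda-\mu)$ is an eigenvector with eigenvalue $-\ell\big((h_s^d-h_t^d)/(\zeta-\mu)\big)$. For generic $h_s,h_t$ these eigenvectors form a basis of $\mathcal P_{N-1}$.

Take $n=k$ and $V=\sum v_s\mathsf E_{s,s+1}$, where $v_s=(h_s-h_{s+1})/(\lambda-\mu_s)$ and $\mu_s$ is a root of $h_s-h_{s+1}$. Since the lower parts of $J'$ vanish, the part of degree $k$ of $\partial_KJ'=0$ gives

$$\Omega\cdot\mathcal J_k(h_1,\dots,h_k;v_1,\dots,v_k)=0,\qquad\Omega=\sum_{s=1}^k\ell\Big(\frac{h_s(\zeta)^d-h_{s+1}(\zeta)^d}{\zeta-\mu_s}\Big).\tag{19}$$

By Lemma 5 of the Appendix, $\Omega\ne0$ for generic $h_s$, unless $k=2$ and $\mu_1=\mu_2$. In that remaining case consider

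$$H=\mathrm{diag}(h_1,h_2)+\varepsilon V=h_2\mathbf 1+v_1Q(\lambda),\qquad Q(\lambda)=\begin{pmatrix}\lambda-\mu_1&\varepsilon\\-\varepsilon&0\end{pmatrix}.$$

By the Cayley–Hamilton theorem, $H_0^e=\alpha\mathbf 1+\beta Q(0)$ for some numbers $\alpha,\beta$. Hence $X_{e,1}=\beta[H,\mathsf E_{11}]$ at this point. This is an infinitesimal conjugation, so $J'(H)=0$. The coefficient of $\varepsilon^2$ gives $\mathcal J_2(h_1,h_2;v_1,v_2)=0$.

Thus $\mathcal J_k$ vanishes on a basis for generic $h_s$, and hence identically. This proves $J'=0$.

On the other hand, $J'=e\,\mathrm{tr}\,H_0^eT$, where

$$T=\sum J(i_1,\dots,i_e)\big(H_{i_1+1}H_{i_2}\cdots H_{i_e}-H_{i_1}\cdots H_{i_{e-1}}H_{i_e+1}\big).$$

By Lemma 2(a), every word of $T$ begins or ends with $H_0$. The vanishing of the other coefficients is exactly (14). So $J$ is spectral, a contradiction. ∎

*Proof of Theorem 3:* Let $S$ be a symmetry and $I$ a homogeneous spectral trace. Then $\partial_K\partial_SI=\partial_S\partial_KI=0$, so $\partial_SI$ is spectral by Lemma 4. Lemma 3 applies to each homogeneous part of $S$. If $S$ is analytic, the estimates in the proof of Theorem 2 apply as well. ∎

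## 6. One-field equations

Let $N=1$ and $\dot H_1=0$. Denote by $\Sigma_{jk}$ the sum of all words with $j$ letters $H_0$ and $k$ letters $H_1$. By (5) and (17), the analytic Darboux covariant equations are exactly

$$\dot H_0=\Big[\sum_{j\ge1,\,k\ge0}\gamma_{jk}\Sigma_{jk},\,H_1\Big]+a_0\mathbf 1+a_1H_0+a_2H_1,\qquad|\gamma_{jk}|\le C^{j+k}.\tag{20}$$

### 6.1. $\dot H_0=[\Phi(H_0,H_1),H_1]$

This equation is covariant if and only if the coefficient of each word in $\Phi$ is independent of the order of its letters. This characterizes the admissible "nonabelian nonlinearities" of [1, 2].

The criterion refers to the given spectral problem. For example, $\Phi=H_0H_1H_0$ fails it, although that equation is covariant for the different pencil $H_0+\lambda H_1^{-1}$.

### 6.2. $\Phi=\int_0^1\exp(H_0+sH_1)\,ds$

Here $c_{d,m}=1/(d!\,m)$. For (2) with holomorphic $f,g$ one has $c_{d,m}=0$ whenever $M<m<dN-L$. By uniqueness, this covariant equation lies outside that class.

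### 6.3. $\Phi=H_0^2$

This is the non-abelian Euler top. By Theorem 3, its symmetries that fix $H_1$ have the form (20). The first term of (20) always commutes with the top. The commutator with the remaining terms is

$$2a_0[H_0,H_1]+a_1[H_0^2,H_1]+a_2[H_0,H_1^2],$$

so $a_0=a_1=a_2=0$. The polynomial symmetries are therefore spanned by the $[\Sigma_{jk},H_1]$. Up to a factor, there is exactly one for each pair of positive degrees in $H_0$ and $H_1$. The two-index hierarchy of [8] is thus exhaustive.

## 7. Two-field equations

Let $N=2$ and put $H_0=T_1+iT_2$, $H_1=-2iT_3$, $H_2=T_1-iT_2$. The Nahm equations $\dot T_1=[T_2,T_3]$ (and cyclic permutations) become

$$\dot H=K=\tfrac12[H,H']=X_{1,1}+\tfrac12[H_1,H].\tag{21}$$

In components, $\dot H_0=\frac12[H_0,H_1]$, $\dot H_1=[H_0,H_2]$ and $\dot H_2=\frac12[H_1,H_2]$. The next result proves the observation of [9] on these equations in all orders.

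**Theorem 4.** *The formal symmetries of the Nahm equations form a space of dimension seven. It is spanned by the equations themselves, three scalar shifts and three rotations.*

*Proof:* It suffices to consider homogeneous symmetries. By Theorem 3, those of degree at most one are point terms. Direct substitution shows that the shifts $p\mathbf 1$ and the rotations $Y_q=qH'-q'H$ commute with (21), while the scaling does not.

A symmetry of degree $d+1\ge2$ has the form $S=\sum_{m<2d}c_mX_{d,m}+[U,H]$. Suppose some $c_m\ne0$. The commutator of $Y_{\lambda^2}$ with the generating flow $X$ of (5) is

$$\big(\zeta^2\partial_\zeta+(2-2d)\zeta\big)X+[H(\zeta)^d,H].$$

Modulo gauge terms it sends $X_{d,m}$ to $(m-2d)X_{d,m-1}$, where $X_{d,0}=0$. Repeated commutation therefore produces a symmetry of the form $X_{d,1}+[U,H]$. For it, the symmetry condition reads

$$\partial_KU=\tfrac12[H_0^d,H_2].$$

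The derivation $\partial_K$ raises the weight by one. So the part $U^{(1)}$ of $U$ of weight one satisfies the same equation and is nonzero. It does not contain $H_2$. Setting $H_2=0$ in the equation gives $[U^{(1)},H_1]=0$. Hence $U^{(1)}$ is a multiple of $H_1^d$, which forces $d=1$.

After subtracting a multiple of $K$, we are left with $S=[U,H]$, where $U\in\mathcal A_d$ and $\partial_KU=0$. We show that $U=0$.

The kernel of $\partial_K$ is a subalgebra invariant under rotations. By Lemma 4, the scalar restrictions of its elements of length $d$ lie in the span of the coefficients of $h(\lambda)^d$. This span is an irreducible $\mathfrak{sl}_2$-module. If one restriction were nonzero, the kernel would contain elements restricting to $h_0^d$ and to $h_2^d$. The trace of their product would be spectral with restriction $h_0^dh_2^d$. This is impossible, since the coefficient of $\lambda^{2d}$ in $h(\lambda)^{2d}$ also contains $h_1^{2d}$.

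So all $\mathrm{tr}\,U^e$ with $e\ge1$ are spectral and vanish on scalars, and hence are zero. Therefore $U$ is nilpotent on every matrix pencil. On the pencil (15) of size $d$ it is diagonal, so it vanishes there. For $v_s=\lambda^{i_s}$ its first diagonal entry is $\langle U,H_{i_1}\cdots H_{i_d}\rangle$. Thus $U=0$. ∎

## 8. Multi-field equations

Let $N$ be arbitrary and $K_N=0$. By (6) and (17), every polynomial covariant equation is given by (2), up to a point term. For rational equations, one has only to allow more poles.

A series is *rational* if it is obtained from polynomials by sums, products and inversion of series with nonzero constant term. We use the Schützenberger–Fliess theorem [11]: $T$ is rational if and only if the matrix $(\langle T,ww'\rangle)_{w,w'}$ has finite rank.

**Theorem 5.** *An equation with rational $K_k$ and $K_N=0$ is Darboux covariant if and only if $K=[A,H]+Y$, where $Y$ is a point term and*

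$$A=[\lambda^Lf(H/\lambda^N,\lambda)]_\infty+\sum_{j=1}^s\big[(\lambda-a_j)^{-M_j}g_j(H,\lambda)\big]_{a_j}.\tag{22}$$

*Here $f(X,\lambda)$ is a polynomial in $\lambda^{-1}$ and each $g_j(X,\lambda)$ is a polynomial in $\lambda$. Their coefficients are rational functions of $X$ regular at $0$.*

*Proof:* Sufficiency follows from Theorem 1. For necessity, start from (17). Put $\xi_k=\tau\zeta^k$ and $\mathcal R=\mathbb C[\xi_0,\dots,\xi_N]\subset\mathbb C[\tau,\zeta]$. The ideal $\mathfrak a=(\xi_0,\dots,\xi_{N-1})$ has the basis $\tau^d\zeta^{m-1}$, $1\le m\le dN$. Define $\ell$ on $\mathfrak a$ by $\ell(\tau^d\zeta^{m-1})=c_{d,m}$. Then, coefficient by coefficient,

$$K-Y=\ell\Big(\frac{[(\mathbf 1-\tau H(\zeta))^{-1},H(\lambda)]}{\lambda-\zeta}\Big).$$

Let $\xi_w$ be the monomial obtained from a word $w$ by the substitution $H_k\mapsto\xi_k$. For $j<N$,

$$\langle K_{N-1}-Y_{N-1},H_jwH_N\rangle=\ell(\xi_j\xi_w).$$

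By rationality, the bilinear forms $\ell(\xi_jrr')$ on $\mathcal R$ have finite rank. Their common kernel is an ideal $\mathfrak b$ of finite codimension, and $\ell(\mathfrak{ab})=0$. The Artin–Rees lemma gives $\mathfrak a\cap\mathfrak b^n\subset\mathfrak{ab}$ for some $n$. Hence $\ell$ extends to a functional on the finite dimensional algebra $\mathcal R/\mathfrak b^n$. It is therefore a finite sum of functionals, each depending on a finite jet at one point of the cone $\mathrm{Spec}\,\mathcal R$. There are three kinds of points.

- The vertex contributes finitely many $X_{d,m}$. By (6) they give a term of (22) with $a_j=0$.
- At a point with $\xi_0\neq0$, the local coordinates are $\tau$ and $\zeta$. The coefficient of $(\zeta-a)^{m-1}$ in $g(H(\zeta))/(\lambda-\zeta)$ is $[(\lambda-a)^{-m}g(H)]_a$.
- At a point with $\xi_0=0\ne\xi_N$, the local coordinates are $\xi_N$ and $1/\zeta$, and $\tau H(\zeta)=\xi_NH(\zeta)/\zeta^N$. The coefficient of $\zeta^{-m}$ in $f(H(\zeta)/\zeta^N)/(\lambda-\zeta)$ is $-[\lambda^{m-1}f(H/\lambda^N)]_\infty$.

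In the last two cases $g$ and $f$ are derivatives of $(1-\xi X)^{-1}$ with respect to $\xi$, so they are rational and regular at $X=0$. Summing the contributions gives (22). ∎

## 9. Conclusion

Covariance under one binary transformation implies covariance under all polynomial Darboux operators, and it determines the form (13) of the equation. It was suggested in [1] that the symmetries of these equations might produce new hierarchies. Theorem 3 shows that on the free algebra they do not.

The classification concerns equations that make sense for all matrix sizes, have scalar coefficients, and are analytic at a scalar point. It does not cover right hand sides such as $[H_0,H_1]^{-1}$. Nor does it cover symmetries that exist only after a lattice reduction. We leave these cases open.

## Appendix. Absence of resonances

**Lemma 5.** *Let $k\ge2$, and let $\ell$ not vanish on $\mathcal P_{dN-2}$. For $(h_1,\dots,h_k)$ outside a proper algebraic subset of $\mathcal P_N^k$, the sum $\Omega$ in (19) is nonzero for every choice of roots $\mu_s$, except when $k=2$ and $\mu_1=\mu_2$.*

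*Proof:* For $k\ge3$, neighbouring differences $h_s-h_{s+1}$ generically have no common root. So in all cases we may assume $\mu_s\ne\mu_{s+1}$. For $k=2$ we may also assume $N\ge2$.

Let $\mathcal Z$ be the set of $(h,\mu)$ with $\mu_s\ne\mu_{s+1}$ and $h_s(\mu_s)=h_{s+1}(\mu_s)$ for all $s$. These $k$ linear conditions on $h$ are independent, because evaluations at two distinct points are independent on $\mathcal P_N$. So $\mathcal Z$ is a vector bundle over a Zariski open subset of $\mathbb C^k$. It is irreducible of dimension $k(N+1)=\dim\mathcal P_N^k$. It suffices to show that $\Omega\not\equiv0$ on $\mathcal Z$, since its zero set then projects into a proper algebraic subset.

Put $n=dN$ and $u=x\zeta+y$. By hypothesis, $\phi(x,y)=\ell(u^{n-2})$ is a nonzero polynomial.

Let $k\ge3$. Take a real convex $k$-gon $\Pi$ with no vertical side and with vertices $(x_s,y_s)$ in counterclockwise order. Put $h_s=(x_s\zeta+y_s)^N$, and let $-\mu_s$ be the slope of the side from vertex $s$ to vertex $s+1$. This gives a point of $\mathcal Z$. Along that side $du=(\zeta-\mu_s)\,dx$, so Green's formula yields

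$$\Omega=-n\oint_{\partial\Pi}\ell(u^{n-1})\,dx=n(n-1)\iint_\Pi\phi\,dx\,dy.$$

This is nonzero for a small polygon around a real point where $\phi\ne0$.

Let $k=2$. Take $h_2=u^N$ and $h_1=u^N+\varepsilon(\zeta-\mu_1)(\zeta-\mu_2)u^{N-2}$. Then

$$\Omega=\varepsilon d\,(\mu_1-\mu_2)\,\phi(x,y)+O(\varepsilon^2),$$

which is not identically zero. ∎
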